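\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pf}{\noindent {\bf Proof.} }
\def\qed{\hfill \rule{4pt}{7pt}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the co-degree threshold for rainbow perfect matchings in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k\ge 3$ and let $n$ be a large multiple of $k$. Lu, Wang, and Yu found the exact minimum co-degree that forces a rainbow perfect matching in a family of $n/k$ $k$-uniform hypergraphs on $n$ vertices. We give a short proof of their theorem, and hence of the theorem of R\"odl, Ruci\'nski, and Szemer\'edi that it extends. The proof needs no absorbing lemma and no separate treatment of hypergraphs close to an extremal configuration. Using one random partition and two ways of trading one edge for two, we show that parity is the only obstruction once all co-degrees are at least $0.49n$. The argument works for all $n\ge Ck^3\ln k$, where $C$ is an absolute constant.
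\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$. A {\it $k$-graph} $H$ on $[n]$ is given by a set $E(H)$ of $k$-subsets of $[n]$, called {\it edges}. A vertex $v$ is a {\it neighbor} of a $(k-1)$-set $S$ if $S\cup\{v\}\in E(H)$. The {\it minimum co-degree} $\delta_{k-1}(H)$ is the least number of neighbors of a $(k-1)$-set. A {\it matching} is a set $M$ of pairwise disjoint edges. We write $V(M)$ for the set of vertices it covers, and call $M$ {\it perfect} if $V(M)=[n]$.

For $k\ge 3$ and $n\equiv 0\pmod k$, put
\[
t(n,k):=\begin{cases}
n/2+2-k, & \text{if $k/2$ is even and $n/k$ is odd,}\\
n/2+3/2-k, & \text{if $k$ is odd and $(n-1)/2$ is odd,}\\
n/2+1/2-k, & \text{if $k$ is odd and $(n-1)/2$ is even,}\\
n/2+1-k, & \text{otherwise.}
\end{cases}
\]
Sharpening an asymptotic bound of K\"uhn and Osthus \cite{KO06}, R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS09} obtained the following theorem.

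\begin{theorem}[R\"odl, Ruci\'nski, and Szemer\'edi 2009]\label{RRS}
Let $k\ge 3$ and let $n$ be a sufficiently large multiple of $k$. Every $k$-graph $H$ on $[n]$ with $\delta_{k-1}(H)>t(n,k)$ has a perfect matching.
\end{theorem}

The bound is sharp. In the examples that show this \cite{KO06,RRS09}, all edges meet a fixed set $A$ with the same parity, and $|A|$ has the wrong parity for a perfect matching.

From now on $m:=n/k$, and $\mathcal{F}=\{F_1,\ldots,F_m\}$ is a family of $k$-graphs on $[n]$, not necessarily distinct. The elements of $[m]$ are called {\it colors}. A {\it rainbow matching} for $\mathcal{F}$ is a matching whose edges are given distinct colors, an edge of color $i$ being an edge of $F_i$. Joos and Kim \cite{JK20} found the minimum degree that forces a rainbow perfect matching when $k=2$. The purpose of this paper is to give a simple proof of the corresponding result for $k\ge 3$, which is due to Lu, Wang, and Yu \cite{LWY}.

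\begin{theorem}[Lu, Wang, and Yu 2021]\label{main}
Let $k\ge 3$ and let $n$ be a sufficiently large multiple of $k$. If $F_1,\ldots,F_{n/k}$ are $k$-graphs on $[n]$ with $\delta_{k-1}(F_i)>t(n,k)$ for all $i$, then $\{F_1,\ldots,F_{n/k}\}$ has a rainbow perfect matching.
\end{theorem}

Theorem~\ref{RRS} is the case in which all $F_i$ are equal. The proof in \cite{LWY}, like the one in \cite{RRS09}, has two parts. Families close to an extremal configuration are handled by a direct analysis, and the others by absorption, for which \cite{LWY} uses several kinds of absorbing device. You \cite{You} extended Theorem~\ref{main} to minimum $l$-degrees with $l\ge k/2$, again by absorption and a separate extremal case. Short proofs were known for related statements. Aharoni, Georgakopoulos, and Spr\"ussel \cite{AGS09} gave one for $k$-partite $k$-graphs, and R\"odl, Ruci\'nski, Schacht, and Szemer\'edi \cite{RRSS08} adapted it to a single $k$-graph with co-degree at least $n/2+k/4$. That bound is above the exact threshold.

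We derive Theorem~\ref{main} from a structural result in which the exact value of the co-degree plays no role. A {\it parity obstruction} for $\mathcal{F}$ consists of a partition $A,B$ of $[n]$ with $|A|,|B|\ge k$ and integers $p_1,\ldots,p_m$ such that
\[
|e\cap A|\equiv p_i \pmod 2\ \text{ for all $i\in[m]$ and $e\in E(F_i)$},
\qquad |A|\not\equiv\sum_{i=1}^m p_i\pmod 2.
\]
Clearly a family with a parity obstruction has no rainbow perfect matching. We prove the following converse.

\begin{theorem}\label{general}
Let $k\ge 3$ and let $n=km$ satisfy $n\ge 10^5k^3\ln n$. Let $\mathcal{F}=\{F_1,\ldots,F_m\}$ be a family of $k$-graphs on $[n]$ with $\delta_{k-1}(F_i)\ge 0.49n$ for all $i$. Then $\mathcal{F}$ has a rainbow perfect matching or a parity obstruction.
\end{theorem}

For a single $k$-graph, results of this type are due to Keevash, Knox, and Mycroft \cite{KKM15}. By much deeper methods, they characterized the large $k$-graphs with co-degree at least $(1/k+\gamma)n$ and no perfect matching, for any fixed $\gamma>0$. We use none of the results above. The only theorems we quote are Azuma's inequality and K\"onig's theorem.

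The idea is to fix random disjoint $(k-1)$-sets $S_1,\ldots,S_m$ and to record, for each vertex $v$, the set $I(v)$ of colors $i$ with $S_i\cup\{v\}\in E(F_i)$. If there is no rainbow perfect matching, then any two neighbors $a,b$ of any $(k-1)$-set in any $F_i$ have almost equal sets $I(a)$ and $I(b)$. This holds without exception, so it yields the partition $A,B$ exactly, and there are no atypical vertices or edges to deal with afterwards.

In Section 2, we check that a parity obstruction is incompatible with the co-degree condition of Theorem~\ref{main}. We choose the sets $S_i$ in Section 3, and use them in Section 4 to find rainbow matchings of size $m-2$. We prove Theorem~\ref{general} in Section 5 and deduce Theorem~\ref{main} in Section 6.

\section{Properties of parity obstructions}

The precise value of $t(n,k)$ matters only in the following lemma, which is the usual co-degree computation for the extremal examples.

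\begin{lemma}\label{parity}
Let $k\ge 3$ and $n=km$. If $\delta_{k-1}(F_i)>t(n,k)$ for all $i\in[m]$, then $\mathcal{F}$ has no parity obstruction.
\end{lemma}

\pf Let $h=\lfloor n/2\rfloor$ and $t=t(n,k)$. Then $t=h+2-k$ in the first two cases of the definition of $t(n,k)$, and $t=h+1-k$ in the last two. Suppose $A,B,p_1,\ldots,p_m$ is a parity obstruction. Interchanging $A$ and $B$ and replacing each $p_i$ by $k-p_i$ gives another one, so we may assume $|A|\le h$.

In each $F_i$, a $(k-1)$-subset of $A$ has at most $h+1-k\le t$ neighbors in $A$, so it has a neighbor in $B$. Hence $p_i\equiv k-1\pmod 2$ for all $i$. It follows that a $(k-1)$-set with exactly $k-2$ vertices in $A$ has all its neighbors in $A$, so $t<|A|+2-k$. This forces $|A|=h$ and $t=h+1-k$. In particular,
\[
h\not\equiv m(k-1)\pmod 2.
\]

If $k$ is even, this says that $mk/2\not\equiv m\pmod 2$, so $m$ is odd and $k/2$ is even. If $k$ is odd, it says that $h$ is odd. In that case every $p_i$ is even, so a $(k-1)$-subset of $B$ has all its neighbors in $B$. Then $t<|B|+1-k$, which gives $|B|>h$ and $n=2h+1$. Thus one of the first two cases of the definition applies, whatever the parity of $k$. So $t=h+2-k$, a contradiction. \qed

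\section{A random partition}

In Sections 3--5, we assume the hypotheses of Theorem~\ref{general}. Note that they imply $k+2\le 0.01m$. For a color $i$ and a $(k-1)$-set $S$, let $N_i(S)$ be the set of neighbors of $S$ in $F_i$. We call the sets $N_i(S)$ {\it neighborhoods}. Each has size at least $0.49n$.

Azuma's inequality (see \cite{AS08}) states that a martingale $X_0,\ldots,X_n$ with $|X_j-X_{j-1}|\le c$ for all $j$ satisfies $\mathbb{P}[X_n\le X_0-\lambda]\le e^{-\lambda^2/(2c^2n)}$ for $\lambda>0$. We need a standard consequence. Let $f$ be a function of a uniformly random ordering of $[n]$ that changes by at most $2$ when two entries are interchanged. Then
\begin{equation}\label{azuma}
\mathbb{P}[f\le \mathbb{E}f-\lambda]\le e^{-\lambda^2/(8n)}.
\end{equation}
Indeed, reveal the entries one at a time. Given the entries so far, interchanging $u$ and $v$ is a bijection between the orderings with next entry $u$ and those with next entry $v$. So the conditional expectation of $f$ changes by at most $2$ at each step.

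Random partitions like the one below are a known way to pass from hypergraph matchings to bipartite matchings; see, for instance, \cite{FK12,FH19}.

\begin{lemma}\label{random}
There is a partition $W,S_1,\ldots,S_m$ of $[n]$, with $|W|=m$ and $|S_i|=k-1$ for $i\in[m]$, such that
\begin{itemize}
\item[(i)] every neighborhood has at least $0.48m$ vertices in $W$, and
\item[(ii)] for every $v\in[n]$, the set $I(v):=\{i\in[m]: v\in N_i(S_i)\}$ has size at least $0.48m$.
\end{itemize}
\end{lemma}

\pf Cut a uniformly random ordering of $[n]$ into consecutive blocks $W,S_1,\ldots,S_m$ of the required sizes. For each color $i$ and $(k-1)$-set $S$, we have $\mathbb{E}|N_i(S)\cap W|\ge 0.49m$. Each vertex $v$ lies in at least
\[
\frac{0.49n}{k-1}\binom{n-1}{k-2}=0.49\binom{n}{k-1}
\]
edges of $F_i$, and $S_i$ is a uniformly random $(k-1)$-set. Hence $\mathbb{E}|I(v)|\ge 0.49m$.

These are at most $n^k$ random variables in all. Each changes by at most $2$ when two entries are interchanged, since at most two blocks are affected. By (\ref{azuma}) with $\lambda=0.01m$, each is less than $0.48m$ with probability at most $e^{-n/(80000k^2)}<n^{-k}$. The lemma follows from the union bound. \qed

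\section{Near perfect rainbow matchings}

Fix a partition as in Lemma~\ref{random}. An edge of a rainbow matching $M$ is {\it standard} if it has the form $S_i\cup\{w\}$, where $i$ is its color and $w\in W$. We call $M$ {\it good} if it has at least $0.9m$ standard edges. For a vertex $x$, let
\[
W_M(x):=\{w\in W: S_i\cup\{w\}\text{ is a standard edge of $M$ for some } i\in I(x)\}.
\]
These are vertices whose place in $M$ can be taken by $x$. If $M$ is good, then all but at most $0.1m$ colors appear on standard edges, so for all vertices $x,y$,
\begin{equation}\label{size}
|W_M(x)|\ge 0.38m\quad\text{and}\quad |W_M(x)\cup W_M(y)|\ge |I(x)\cup I(y)|-0.1m.
\end{equation}
The following exchange is of the kind used in \cite{AGS09,RRSS08}.

\medskip

\textbf{Observation}. Let $M$ be a rainbow matching that does not use the color $d$, and let $T\cup\{x\}$ be a $k$-set disjoint from $V(M)$, where $|T|=k-1$. Suppose $w\in N_d(T)\cap W_M(x)$. Then the standard edge $S_i\cup\{w\}$ of $M$ can be replaced by $S_i\cup\{x\}$ in color $i$ and $T\cup\{w\}$ in color $d$, giving a rainbow matching of size $|M|+1$.

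\medskip

We combine it with a second familiar exchange, operation (b) below, which is used for near perfect matchings in \cite{RRS09,LWY}.

\begin{lemma}\label{near}
For every color $c$ and every $(k+1)$-set $Z\subseteq[n]$, there is a good rainbow matching of size $m-2$ that avoids both $c$ and $Z$.
\end{lemma}

\pf Form a bipartite graph by joining a color $i$ to a vertex $w\in W$ when $w\in N_i(S_i)$. By Lemma~\ref{random}, its minimum degree is at least $0.48m$. A vertex cover either contains a whole side, or omits a vertex on each side and contains all vertices adjacent to these two. So every vertex cover has size at least $0.96m$. By K\"onig's theorem, the largest matching in a bipartite graph has the same size as the smallest vertex cover. Hence there is a rainbow matching consisting of at least $0.96m$ standard edges. At most $k+2\le 0.01m$ of them meet $Z$ or have color $c$. Let $M$ consist of $\lceil 0.95m\rceil$ of the others.

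We show that if $M$ is good, avoids $c$ and $Z$, and has size at most $m-3$, then we can increase $|M|$ by one, still avoiding $c$ and $Z$, and discarding at most one edge. This suffices: we reach size $m-2$ in at most $0.05m$ steps, so $M$ stays good throughout.

There are two unused colors $d_1,d_2\ne c$, and at least $3k-(k+1)=2k-1$ vertices outside $V(M)\cup Z$. Among these vertices choose disjoint $(k-1)$-sets $T_1,T_2$ and one further vertex $x$. Let $Y_j=N_{d_j}(T_j)$ for $j\in\{1,2\}$. We can enlarge $M$ as required in each of the following situations.
\begin{itemize}
\item[(a)] Some $Y_j$ contains a vertex $y\notin V(M)\cup Z$. Add $T_j\cup\{y\}$ in color $d_j$.
\item[(b)] Some edge of $M$ contains distinct vertices $y_1\in Y_1$ and $y_2\in Y_2$. Replace it by $T_1\cup\{y_1\}$ and $T_2\cup\{y_2\}$, in colors $d_1$ and $d_2$.
\item[(c)] Some $Y_j$ meets $W_M(x)$. Apply the Observation.
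\end{itemize}
Suppose none of these occurs, and let $Q=(Y_1\cap Y_2)\setminus Z$. As (c) fails, $Y_1\cap W$ and $Y_2\cap W$ both lie in $W\setminus W_M(x)$, which has size at most $0.62m$ by (\ref{size}). So Lemma~\ref{random}(i) gives
\[
|Q|\ge 2(0.48m)-0.62m-|Z|\ge 0.33m.
\]
As (a) fails, each vertex of $Q$ lies in an edge of $M$. As (b) fails, the other $k-1$ vertices of that edge lie outside $Y_1\cup Y_2$. In particular, these $|Q|$ edges are distinct. Since $k-2\ge k/3$, we obtain
\begin{align*}
n&\ge |Y_1\cup Y_2|+(k-1)|Q|\ge |Y_1|+|Y_2|-|Z|+(k-2)|Q|\\
&\ge 0.98n-0.01n+0.11n>n,
\end{align*}
a contradiction. \qed

\section{Families without rainbow perfect matchings}

\noindent{\bf Proof of Theorem~\ref{general}.} Suppose $\mathcal{F}$ has no rainbow perfect matching.

Let $a,b$ be distinct vertices in a neighborhood $N_c(S)$, and let $M$ be given by Lemma~\ref{near} for the color $c$ and the set $Z=S\cup\{a,b\}$. Then $M$ misses exactly one color $d\ne c$, and $T:=[n]\setminus(V(M)\cup Z)$ has size $k-1$. Adding $S\cup\{b\}$ to $M$ in color $c$ leaves only the color $d$ and the vertices of $T\cup\{a\}$ unused. So $N_d(T)\cap W_M(a)=\emptyset$, since otherwise the Observation gives a rainbow perfect matching. The same holds with $a$ and $b$ interchanged, for the same $M$, $d$ and $T$. Thus
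\begin{equation}\label{miss}
N_d(T)\cap\big(W_M(a)\cup W_M(b)\big)=\emptyset.
\end{equation}
By Lemma~\ref{random}(i), this implies $|W_M(a)\cup W_M(b)|\le 0.52m$. Hence, by (\ref{size}),
\begin{equation}\label{key}
|I(a)\cup I(b)|\le 0.62m\quad\text{whenever $a\ne b$ lie in a common neighborhood.}
\end{equation}

\medskip

\textbf{Claim 1.} There is a partition $A,B$ of $[n]$ such that every neighborhood is contained in $A$ or in $B$, and each of $A,B$ contains a neighborhood.

\smallskip

Write $u\sim v$ if $I(u)\cap I(v)\ne\emptyset$. For distinct $u,v$, the following are equivalent: $u\sim v$; some neighborhood contains $u$ and $v$; and $|I(u)\cup I(v)|\le 0.62m$. Indeed, the first implies the second by the definition of $I(\cdot)$, the second implies the third by (\ref{key}), and the third implies the first by Lemma~\ref{random}(ii).

If $u\sim v$ and $v\sim w$, then each of $I(u),I(w)$ misses at most $0.62m-0.48m=0.14m$ elements of $I(v)$. As $|I(v)|\ge 0.48m$, we get $u\sim w$. So $\sim$ is an equivalence relation. It has at most two classes, because $[m]$ does not contain three disjoint sets of size at least $0.48m$.

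Now choose a pair of distinct vertices $u,v$ uniformly at random. Each $N_i(S_i)$ misses both with probability at most $0.51^2$, so
\[
\mathbb{E}|I(u)\cup I(v)|\ge(1-0.51^2)m>0.62m.
\]
Hence $u\not\sim v$ for some pair, and there are exactly two classes $A,B$. Every neighborhood lies within a class. Every vertex $v$ lies in a neighborhood, as $I(v)\neq\emptyset$, so both classes contain one. This proves Claim 1.

\medskip

By Claim 1 and Lemma~\ref{random}(i), both $|A|$ and $|B|$ lie between $0.49n$ and $0.51n$, and $|A\cap W|\le 0.52m$.

\medskip

\textbf{Claim 2.} For each color $i$ there is $p_i\in\{0,1\}$ such that $|e\cap A|\equiv p_i\pmod 2$ for all $e\in E(F_i)$.

\smallskip

By Claim 1, all edges of $F_i$ containing a given $(k-1)$-set $S$ meet $A$ with the same parity, say $p(S)$. Let $R$ be a $(k-2)$-set, $u\in A\setminus R$ and $v\in B\setminus R$. The neighborhoods $N_i(R\cup\{u\})$ and $N_i(R\cup\{v\})$ are disjoint, since a common vertex $w$ would give $u,v\in N_i(R\cup\{w\})$, contrary to Claim 1. Together they have at least $0.98n$ vertices, so one lies in $A$ and the other in $B$. As exactly one of $u,v$ lies in $A$, it follows that $p(R\cup\{u\})=p(R\cup\{v\})$.

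Both $A\setminus R$ and $B\setminus R$ are nonempty, so $p(R\cup\{z\})$ is the same for all $z\notin R$. Any $(k-1)$-set can be turned into any other by changing one vertex at a time. Thus $p$ is constant, which proves Claim 2.

\medskip

Finally, choose a neighborhood $N_c(S)\subseteq A$ and distinct $a,b\in N_c(S)$, and take $M,d,T$ as at the start of the proof. Each vertex of $W_M(a)$ shares a neighborhood $N_i(S_i)$ with $a$, so $W_M(a)\subseteq A\cap W$. By (\ref{size}) and (\ref{miss}), $N_d(T)$ has at most $0.52m-0.38m<0.48m$ vertices in $A\cap W$. Hence $N_d(T)\not\subseteq A$ by Lemma~\ref{random}(i). So $N_d(T)\subseteq B$, and $|T\cap A|\equiv p_d\pmod 2$. The edges of $M$, the edge $S\cup\{b\}$ of $F_c$, the set $T$, and $\{a\}$ partition $[n]$. Therefore
\[
|A|\equiv\sum_{i\ne c,d}p_i+p_c+p_d+1\pmod 2,
\]
and $A,B,p_1,\ldots,p_m$ is a parity obstruction. \qed

\section{Concluding remarks}

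Theorem~\ref{main} now follows. If $n\ge 10^5k^3\ln n$, then $t(n,k)\ge n/2-k\ge 0.49n$, so Theorem~\ref{general} applies to any family with $\delta_{k-1}(F_i)>t(n,k)$ for all $i$. Lemma~\ref{parity} rules out a parity obstruction, so the family has a rainbow perfect matching. In particular, Theorems~\ref{RRS} and~\ref{main} hold for all multiples $n$ of $k$ with $n\ge Ck^3\ln k$, where $C$ is an absolute constant.

The assumption $k\ge 3$ is essential in the last inequality in the proof of Lemma~\ref{near}, and Theorem~\ref{general} is false for $k=2$. To see this, let every $F_i$ be the graph obtained from $K_n$ by deleting all edges inside a fixed set of $n/2+1$ vertices. This graph has minimum degree $n/2-1$ and no perfect matching. It is connected and not bipartite, so there is no parity obstruction.

We have not tried to optimize the constants. For a single large $3$-graph, Keevash, Knox, and Mycroft \cite{KKM15} showed that parity remains the only obstruction down to co-degree $(1/3+\gamma)n$. One may ask how far the constant $0.49$ in Theorem~\ref{general} can be lowered for families.

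\end{document}
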